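\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\br}{{\bf r}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large A short proof of the Lipschitz continuity of spectral bands of
Harper-like and magnetic Schr\"odinger operators}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of H.~Cornean's theorem that the gap edges of
Harper-like operators are Lipschitz functions of a constant magnetic field. We
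multiply a trial state by a coherent state and apply Pythagoras' theorem. The
result is a single inequality for the distance to the spectrum, which controls
the resolvent set, the extreme edges and the interior edges at once. The same
computation applies to magnetic Schr\"odinger operators with bounded potentials.
\end{abstract}

\section{Introduction and the main results}

\noindent{\it Harper-like operators.} Let $\Gamma\subset\R^2$ be a countable
set, and let $K(\x,\y)=\overline{K(\y,\x)}$ be a kernel on $\Gamma\times\Gamma$.
We measure its localization by the moments
\begin{equation}\label{moments}
M_j:=\sup_{\y\in\Gamma}\sum_{\x\in\Gamma}|\x-\y|^j\,|K(\x,\y)|,\qquad j=0,1,2.
\end{equation}
We assume that $M_0$ and $M_2$ are finite; then so is $M_1\leq\sqrt{M_0M_2}$. By
the Schur-Holmgren bound, the kernel $|\x-\y|^j|K(\x,\y)|$ defines an operator of
norm at most $M_j$ on $l^2(\Gamma)$. For $b\in\R$, the Harper-like operator $K_b$
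is the bounded self-adjoint operator with kernel
\begin{equation}\label{phase}
K_b(\x,\y):=e^{ib\varphi(\x,\y)}K(\x,\y),\qquad
\varphi(\x,\y):=-\tfrac12(x_1y_2-x_2y_1).
\end{equation}
We write
$$d_b(z):=\dist(z,\sigma(K_b)),\qquad E_+(b):=\sup\sigma(K_b),\qquad
E_-(b):=\inf\sigma(K_b).$$

A \emph{gap} is a bounded connected component of the complement of the spectrum
in $\R$. Suppose that a gap $J(b)=(e_-(b),e_+(b))$ of $K_b$ is given for each $b$
in an interval $I$. We say that these form one gap which \emph{does not close on
$I$} if there is a continuous function $\mu$ on $I$ with $\mu(b)\in J(b)$.

\begin{theorem}\label{thm1}
Put $A:=M_2/4$ and $B:=M_1^2/2$. Then:

{\rm i}. The resolvent set is stable: for all $z\in\C$ and $b,b'\in\R$,
$$|d_b(z)-d_{b'}(z)|\leq A\,|b-b'|+\sqrt{B\,|b-b'|}.$$

{\rm ii}. For all $b,b'\in\R$ we have $|E_\pm(b)-E_\pm(b')|\leq A\,|b-b'|$.

{\rm iii}. Let $K_{b_0}$ have a gap of width $g$, and let $\delta>0$ obey
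$A\delta+\sqrt{B\delta}\leq g/8$. For $|b-b_0|<\delta$, the midpoint of this gap
lies in a gap of $K_b$, whose edges are Lipschitz on $(b_0-\delta,b_0+\delta)$
with constant $A+4B/g$.

If a gap does not close on an interval $I$, and the infimum $g_I$ of its width
is positive, then its edges are Lipschitz on $I$ with constant $A+4B/g_I$. The
condition $g_I>0$ is automatic when $I$ is compact.
\end{theorem}

Since $\delta$ depends on the gap only through its width, a gap can be followed
in $b$ for as long as its width stays away from zero. Thus our definition of not
closing has its usual meaning.

\medskip

{\bf Remark}. Theorem \ref{thm1} contains \cite[Theorem 1.1]{C}. In that paper
there is an injective map $F:\Gamma\to\Z^2$ with $|F(\x)-\x|<1/2$, and
$$\sup_{\y\in\Gamma}\sum_{\x\in\Gamma}\langle\x-\y\rangle^{2\alpha}
|K(\x,\y)|^2<\infty,\qquad \langle\x\rangle:=(1+|\x|^2)^{1/2},$$
with $\alpha>3$ for {\it (i)} and {\it (ii)}, and $\alpha>4$ for {\it (iii)}.
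The existence of $F$ bounds the number of points of $\Gamma$ in any unit square.
Hence $\sup_\y\sum_\x\langle\x-\y\rangle^{4-2\alpha}<\infty$ for $\alpha>3$, and
the Cauchy-Schwarz inequality shows that $M_0$ and $M_2$ are finite. In
particular, $\alpha>3$ is enough for all three statements.

\medskip

The kernel may also vary with the field.

\begin{corollary}\label{cor1}
Let $K(\x,\y;b)$ be Hermitian kernels whose moments are at most $M_0,M_1,M_2$ for
all $b$, and suppose that
\begin{equation}\label{bdep}
\sup_{\y\in\Gamma}\sum_{\x\in\Gamma}|K(\x,\y;b)-K(\x,\y;b')|\leq C\,|b-b'|,
\qquad |b-b'|\leq1.
\end{equation}
Then the operators $K_b$ with kernels $e^{ib\varphi(\x,\y)}K(\x,\y;b)$ satisfy
Theorem \ref{thm1} with $A:=M_2/4+C$.
\end{corollary}

\noindent{\it Continuous Schr\"odinger operators.} For a real potential
$V\in L^\infty(\R^2)$, define in $L^2(\R^2)$
\begin{equation}\label{ham}
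H(b):=(-i\nabla-b{\bf a})^2+V,\qquad {\bf a}(\x):=(-x_2/2,x_1/2).
\end{equation}
This operator is essentially self-adjoint on $C_0^\infty(\R^2)$ \cite{LS}.

\begin{theorem}\label{thm2}
The function $\inf\sigma(H(b))$ is Lipschitz on $\R$. Every gap of $H(b_0)$
persists for $b$ near $b_0$, and its edges are Lipschitz on each compact interval
on which it does not close. In particular, an isolated band
$[s_-(b_0),s_+(b_0)]$ of $H(b_0)$ evolves into an isolated part of
$\sigma(H(b))$, whose extreme points $s_\pm(b)$ are Lipschitz near $b_0$.
\end{theorem}

{\bf Remark}. This contains \cite[Theorem 1.3]{C}, where $b_0=0$ and $V$ is
smooth with bounded derivatives. It also covers the lower edge of an infinite
band, which was left out there.

\subsection{Previous results and open problems}

For Harper operators on $\Z^2$, the continuity of the spectrum goes back to
Elliott \cite{Ell}. Avron, van Mouche and Simon \cite{AMS} obtained the H\"older
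exponent $1/2$ by localizing trial states, and Bellissard \cite{Bell} proved that
the edges of open gaps are Lipschitz. Cornean \cite{C} removed translation
invariance and treated continuous operators. Later, Cornean and Purice studied
the Hausdorff distance between the spectra \cite{CP12}, and proved the analogue
of {\it (ii)} for integral operators with a finite second moment \cite{CP15}.

The proofs that we know for operators without translation invariance have two
stages. One first proves a theorem about the extreme edges. One then reaches an
interior edge by applying that theorem to a second operator, after showing that
this operator belongs to the same class up to an error of order $|b-b_0|$. In
\cite{C,CGSS} the second operator is built from a Riesz projection, which
requires off-diagonal estimates for the resolvent. Beckus and Bellissard
\cite{BB} showed that a quadratic polynomial in the operator is enough.
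Gr\"ochenig, Romero and Speckbacher \cite{GRS}, and then Cornean and Purice
\cite{CP23}, used this to get Lipschitz constants of order $1/g$ for families of
pseudodifferential operators. The methods of \cite{CP15} and \cite{BB}, combined
with a product estimate for the twisted kernels, should also give {\it (iii)}
under our hypothesis. The contribution of this note is therefore the proof.

Our proof has one stage, Proposition \ref{prop1}, and uses no cut-off, resolvent,
spectral projection or product of kernels. Its ingredients have the following
sources.
\begin{itemize}
\item Absorbing the change of field into an auxiliary Hilbert space is
Bellissard's idea \cite{Bell}.
\item The positivity of the magnetic phase times a Gaussian is the key point of
\cite{C}, where it comes from the magnetic heat kernel. Our formula \eqref{gram}
is the classical overlap of coherent states, and is the normalized large time
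limit of that kernel.
\item The closest computation is that of Gerhold and Shalit \cite{GS}. For
rotation algebras, they compress Weyl unitaries on Fock space and find a diagonal
error of order $|b-b'|$ and an off-diagonal one of order $|b-b'|^{1/2}$. They
deduce that the norm of the Harper operator is Lipschitz with constant $1$ (our
$A$ in that case) and, by adding the two errors, that its spectrum is
$1/2$-H\"older.
\item Locating a gap edge by its distance to a fixed off-center point of the gap
is taken from \cite{BB}.
\end{itemize}
What we add is to estimate $(K_b-z)\Psi$ directly on one trial state $\Psi$, and
to keep the two errors orthogonal. The larger error then enters only through its
square, so an interior edge is no harder than an extreme one.

Formula \eqref{gram} requires the perturbing field to be constant. For general
bounded fields, Nenciu \cite{Nen} proved Lipschitz continuity up to a logarithm
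and conjectured that the logarithm can be removed. Our argument does not address
that conjecture.

\section{Proof of Theorem \ref{thm1}}

\subsection{The basic inequality}

Scalar products are linear in the first argument. Fix $t\in\R$. For $\x\in\R^2$
put $\zeta(\x):=\sqrt{|t|/2}\,(x_1+i\,{\rm sign}(t)\,x_2)$ and define the
coherent state
\begin{equation}\label{coherent}
u(\x):=e^{-|\zeta(\x)|^2/2}\left(\frac{\zeta(\x)^n}{\sqrt{n!}}\right)_{n\geq0}
\in l^2(\N_0).
\end{equation}
We have ${\rm Im}\,\big(\zeta(\x)\overline{\zeta(\y)}\big)=t\varphi(\x,\y)$, so
summing the exponential series gives
\begin{equation}\label{gram}
\langle u(\x),u(\y)\rangle=e^{it\varphi(\x,\y)}\gamma(\x,\y),\qquad
\gamma(\x,\y):=e^{-|t|\,|\x-\y|^2/4}.
\end{equation}
In particular $\|u(\x)\|=1$.

We will also use the following form of the spectral theorem: if $T$ is
self-adjoint, then $\dist(z,\sigma(T))$ is the infimum of $\|(T-z)\psi\|$ over
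unit vectors $\psi$ in a core. If $T$ acts on each component of a sequence
$\Psi=(\Psi_n)_{n\geq0}$, then summing squares over $n$ gives
\begin{equation}\label{trial}
\dist(z,\sigma(T))\,\|\Psi\|\leq\|(T-z)\Psi\|.
\end{equation}

\begin{proposition}\label{prop1}
For all $b,t\in\R$ and $z\in\C$,
\begin{equation}\label{basic}
d_{b+t}(z)^2\leq\big(d_b(z)+A|t|\big)^2+B|t|.
\end{equation}
\end{proposition}

\begin{proof}
Since $K_{b+t}=(K_b)_t$ and $K_b$ has the same moments as $K$, we may take $b=0$.
By \eqref{gram} and the antisymmetry of $\varphi$, the unit vector
$e^{it\varphi(\x,\y)}u(\y)$ has component $\gamma(\x,\y)$ along $u(\x)$. Thus
$$e^{it\varphi(\x,\y)}u(\y)=\gamma(\x,\y)u(\x)+w(\x,\y),\qquad
w(\x,\y)\perp u(\x),$$
where
\begin{equation}\label{errors}
0\leq1-\gamma(\x,\y)\leq\frac{|t|}{4}|\x-\y|^2,\qquad
\|w(\x,\y)\|^2=1-\gamma(\x,\y)^2\leq\frac{|t|}{2}|\x-\y|^2.
\end{equation}
Take a unit vector $\psi\in l^2(\Gamma)$ and set $\Psi(\x):=\psi(\x)u(\x)$. Then
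$\|\Psi\|=1$ and
$$[(K_t-z)\Psi](\x)=\big[(K-z)\psi-f\big](\x)\;u(\x)+h(\x),$$
with
$$f(\x):=\sum_{\y\in\Gamma}\big(1-\gamma(\x,\y)\big)K(\x,\y)\psi(\y),\qquad
h(\x):=\sum_{\y\in\Gamma}K(\x,\y)\psi(\y)\,w(\x,\y).$$
By \eqref{errors} and the Schur-Holmgren bound, $\|f\|\leq|t|M_2/4=A|t|$ and
$\|h\|^2\leq|t|M_1^2/2=B|t|$. Since $h(\x)\perp u(\x)$ for every $\x$,
\eqref{trial} and Pythagoras' theorem give
$$d_t(z)^2\leq\|(K-z)\psi-f\|^2+\|h\|^2
\leq\big(\|(K-z)\psi\|+A|t|\big)^2+B|t|.$$
Now take the infimum over $\psi$.
\end{proof}

From here on we use nothing about the operators except \eqref{basic}.

\subsection{Proof of {\it (i)}}

Let $\tau:=|b-b'|$. Taking square roots in \eqref{basic} gives
$d_{b'}(z)\leq d_b(z)+A\tau+\sqrt{B\tau}$, and we may exchange $b$ and $b'$.
\qed

\subsection{Proof of {\it (ii)}}

We can write \eqref{basic} as
$(d_{b'}-d_b-A\tau)(d_{b'}+d_b+A\tau)\leq B\tau$. Together with the same
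inequality for $b$ and $b'$ exchanged, this gives
\begin{equation}\label{lip}
|d_b(z)-d_{b'}(z)|\leq\left(A+\frac{B}{d_b(z)+d_{b'}(z)}\right)|b-b'|
\end{equation}
whenever the denominator is not zero. For large real $z$ the left hand side is
$|E_+(b)-E_+(b')|$. Let $z\to+\infty$. For $E_-$, let $z\to-\infty$. \qed

\subsection{Proof of {\it (iii)}}\label{gaps}

Let $m$ be the midpoint of the gap of $K_{b_0}$ and put $\lambda_\pm:=m\pm g/4$.
On $[\lambda_-,\lambda_+]$ we have $d_{b_0}\geq g/4$, with equality at both ends.
If $|b-b_0|<\delta$, then by {\it (i)} this interval does not meet
$\sigma(K_b)$, and
$$g/8\leq d_b(\lambda_\pm)\leq3g/8<\lambda_+-\lambda_-.$$
So the point of $\sigma(K_b)$ nearest to $\lambda_+$ lies to its right, and the
point nearest to $\lambda_-$ lies to its left. Hence $m$ belongs to a gap of
$K_b$ with edges
$$e_\pm(b)=\lambda_\pm\pm d_b(\lambda_\pm).$$
By \eqref{lip}, these are Lipschitz on $(b_0-\delta,b_0+\delta)$ with constant
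$A+4B/g$.

Now let $J(b)\ni\mu(b)$ be a gap which does not close on $I$. Fix any $b_0\in I$
and let $m$ be the midpoint of $J(b_0)$. By {\it (i)} and the continuity of
$\mu$, the segment from $\mu(b)$ to $m$ avoids $\sigma(K_b)$ for $b$ near $b_0$.
For such $b$, therefore, $J(b)$ is the gap constructed above. It follows that the
width of $J(b)$ is continuous, so $g_I>0$ if $I$ is compact. If $g_I>0$, the
edges are Lipschitz with constant $A+4B/g_I$ near every point of $I$, and hence
on $I$. \qed

\section{Proof of Corollary \ref{cor1}}

By subdividing the interval between $b$ and $b'$, we see that \eqref{bdep} holds
for all $b,b'$. Let $L$ be the operator with kernel
$e^{ib\varphi(\x,\y)}K(\x,\y;b+t)$. Then $\|L-K_b\|\leq C|t|$, so
$\dist(z,\sigma(L))\leq d_b(z)+C|t|$. Since $K_{b+t}=L_t$, Proposition
\ref{prop1} applied to $L$ gives \eqref{basic} with $A=M_2/4+C$. The rest of
Section 2 applies unchanged. \qed

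\section{Proof of Theorem \ref{thm2}}

In this section $d_b(\lambda):=\dist(\lambda,\sigma(H(b)))$ for $\lambda\in\R$,
and $v:=\|V\|_\infty$.

\subsection{The basic inequality in the continuous case}

Let $P_j:=-i\partial_j-ba_j$ and $\Pi_j:=-i\partial_j-ta_j$. The function $u$ of
\eqref{coherent} is smooth, and at every point it obeys
\begin{equation}\label{landau}
\Pi_ju\perp u,\qquad(\Pi_1^2+\Pi_2^2)u=|t|\,u,\qquad
\|\Pi_1u\|^2+\|\Pi_2u\|^2=|t|.
\end{equation}
These identities are checked in the Appendix.

Take a unit vector $\psi\in C_0^\infty(\R^2)$ and put
$r:=\|(H(b)-\lambda)\psi\|$. Applying Leibniz' rule
$(-i\partial_j-(b+t)a_j)(\psi u)=(P_j\psi)u+\psi\,\Pi_ju$ twice, we get
$$(H(b+t)-\lambda)(\psi u)=\big[(H(b)-\lambda+|t|)\psi\big]\,u
+2\sum_{j=1}^2(P_j\psi)\,\Pi_ju.$$
By \eqref{landau}, the two terms on the right are orthogonal at each point. The
first has norm at most $r+|t|$. By the Cauchy-Schwarz inequality, the squared
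norm of the second is at most
$$4|t|\sum_{j=1}^2\|P_j\psi\|^2=4|t|\,\langle(H(b)-V)\psi,\psi\rangle
\leq4|t|\,(r+\lambda+v).$$
We now use \eqref{trial} and $(r+|t|)^2+4|t|r\leq(r+3|t|)^2$, and take the
infimum over $\psi$:
\begin{equation}\label{basic2}
d_{b+t}(\lambda)^2\leq\big(d_b(\lambda)+3|t|\big)^2+4(\lambda+v)|t|.
\end{equation}

\subsection{The spectral edges}

Since $H(b)\geq-v$, we have $d_b(-v)=\inf\sigma(H(b))+v$. Thus \eqref{basic2} at
$\lambda=-v$ shows that $\inf\sigma(H(b))$ is Lipschitz with constant $3$.

Let $(e_-,e_+)$ be a gap of $H(b_0)$. For $\lambda\leq e_+$, \eqref{basic2}
implies \eqref{basic} with $A=3$ and $B=4(e_++v)$. The argument of Subsection
\ref{gaps} involves only such $\lambda$. So the gap persists, and its edges are
locally Lipschitz while it does not close. They are therefore Lipschitz on
compact intervals.

Finally, consider an isolated band. Its upper end $s_+(b_0)$ is the lower edge of
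a gap, because $H(b_0)$ is unbounded from above. Its lower end $s_-(b_0)$ is
either the upper edge of a gap or the bottom of the spectrum. Let $s_\pm(b)$ be
the Lipschitz continuations of these edges. For $b$ near $b_0$, the point
$s_+(b)\in\sigma(H(b))$ lies above the lower gap, if there is one, so
$s_-(b)\leq s_+(b)$. The required isolated set is
$\sigma(H(b))\cap[s_-(b),s_+(b)]$. \qed

\section{Appendix: proof of \eqref{landau}}

The function $u$ is a Gaussian times an entire $l^2(\N_0)$-valued function of
$\zeta$, so it is smooth in norm. Put $\br:=\x-\y$. Since
$\nabla_\x\varphi(\x,\y)={\bf a}(\y)$ and ${\bf a}$ is linear, differentiating
\eqref{gram} in $\x$ gives
$$\langle\Pi_ju(\x),u(\y)\rangle=e^{it\varphi(\x,\y)}
\big(-i\partial_{r_j}-ta_j(\br)\big)e^{-|t|\,|\br|^2/4}.$$
This vanishes at $\br=0$, which is the first identity.

Next, ${\rm div}\,{\bf a}=0$ and ${\bf a}\cdot\nabla$ annihilates radial
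functions. A second differentiation thus gives
$$\langle(\Pi_1^2+\Pi_2^2)u(\x),u(\y)\rangle
=e^{it\varphi(\x,\y)}\Big(-\Delta_\br+\frac{t^2|\br|^2}{4}\Big)
e^{-|t|\,|\br|^2/4}=|t|\,\langle u(\x),u(\y)\rangle.$$
The vector $(\Pi_1^2+\Pi_2^2-|t|)u(\x)$ is orthogonal to every $u(\y)$. It also
lies in their closed linear span, as all derivatives of $u$ do. So it is zero,
which is the second identity.

Applying $\partial_j$ to $\langle\Pi_ju,u\rangle=0$ gives
$\|\Pi_ju\|^2=\langle\Pi_j^2u,u\rangle$. Summing over $j$ yields the third
identity. \qed

\begin{thebibliography}{99}

\bibitem{AMS} J. Avron, P. van Mouche, B. Simon: On the measure of the spectrum
for the almost Mathieu operator. Commun. Math. Phys. {\bf 132}, 103--118 (1990).

\bibitem{BB} S. Beckus, J. Bellissard: Continuity of the spectrum of a field of
self-adjoint operators. Ann. Henri Poincar\'e {\bf 17} (2016);
arXiv:1507.04641.

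\bibitem{Bell} J. Bellissard: Lipshitz continuity of gap boundaries for
Hofstadter-like spectra. Commun. Math. Phys. {\bf 160}, 599--613 (1994).

\bibitem{C} H.D. Cornean: On the Lipschitz continuity of spectral bands of
Harper-like and magnetic Schr\"odinger operators. Ann. Henri Poincar\'e
{\bf 11}, 973--990 (2010); arXiv:0912.0153.

\bibitem{CGSS} H.D. Cornean, H. Garde, B. St{\o}ttrup, K.S. S{\o}rensen:
Magnetic pseudodifferential operators represented as generalized Hofstadter-like
matrices. arXiv:1809.05883.

\bibitem{CP12} H.D. Cornean, R. Purice: On the regularity of the Hausdorff
distance between spectra of perturbed magnetic Hamiltonians. arXiv:1202.5982.

\bibitem{CP15} H.D. Cornean, R. Purice: Spectral edge regularity of magnetic
Hamiltonians. J. London Math. Soc. {\bf 92} (2015); arXiv:1406.6624.

\bibitem{CP23} H.D. Cornean, R. Purice: Sharp spectral stability for a class of
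singularly perturbed pseudo-differential operators. arXiv:2303.00112.

\bibitem{Ell} G.A. Elliott: Gaps in the spectrum of an almost periodic
Schr\"odinger operator. C.R. Math. Rep. Acad. Sci. Canada {\bf 4}, 255--259
(1982).

\bibitem{GS} M. Gerhold, O.M. Shalit: Dilations of $q$-commuting unitaries.
Int. Math. Res. Not. (2022); arXiv:1902.10362.

\bibitem{GRS} K. Gr\"ochenig, J.L. Romero, M. Speckbacher: Lipschitz continuity
of spectra of pseudodifferential operators in a weighted Sj\"ostrand class and
Gabor frame bounds. J. Spectr. Theory {\bf 13}, 805--839 (2023).

\bibitem{LS} H. Leinfelder, C.G. Simader: Schr\"odinger operators with singular
magnetic vector potentials. Math. Z. {\bf 176}, 1--19 (1981).

\bibitem{Nen} G. Nenciu: On the smoothness of gap boundaries for generalized
Harper operators. arXiv:math-ph/0309009.

\end{thebibliography}

\end{document}
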